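\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainI}{Theorem I}
\newtheorem*{mainII}{Theorem II}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\D{\mathcal D}
\def\E{\mathcal E}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}

\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Infinitesimal form boundedness]{Infinitesimal form boundedness\\
for the Schr\"odinger operator:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Maz'ya--Verbitsky criterion for the
Schr\"odinger operator $-\Delta+Q$ on $L^2(\R^n)$: a real or complex
distribution $Q$ has relative form bound zero with respect to $-\Delta$
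if and only if the nonnegative function
$|\nabla(1-\Delta)^{-1}Q|^2+|(1-\Delta)^{-1}Q|$ has the same property.

The main step shows that the best constant in a trace inequality for a
gradient field is at most $\sqrt{n/(n+1)}$ times itself, plus a term
controlled by the form of $Q$. It uses Plancherel's theorem, one
integration by parts, and Lagrange's identity. Capacities, equilibrium
potentials, Muckenhoupt weights and singular integrals are not needed,
and all dimensions are treated at once.
\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

The purpose of this paper is to give an elementary proof of the theorem
of Maz'ya and Verbitsky \cite{MV2} on the {\em infinitesimal form
boundedness\/} of a potential $Q$ with respect to $-\Delta$ on $L^2(\R^n)$.
A real or complex distribution $Q\in\D'(\R^n)$ has this property if to
each $\epsilon>0$ there corresponds a constant $C(\epsilon)$ for which
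\begin{equation}\label{E:1.1}
|\langle Q,|u|^2\rangle|\le \epsilon\,\|\nabla u\|_{L^2(\R^n)}^2
+C(\epsilon)\,\|u\|_{L^2(\R^n)}^2,\qquad \forall u\in C_0^\infty(\R^n).
\end{equation}
For such $Q$ the Schr\"odinger operator $-\Delta+Q$ can be defined as a
form sum, with form domain $W^{1,2}(\R^n)$.

Because of cancellations, (\ref{E:1.1}) is not a condition on the size
of $Q$. The main result of \cite{MV2}, stated below as Theorem~I, turns
it into a condition on the size of the two terms in the representation
\begin{equation}\label{E:1.2}
Q=\dv\vec\Gamma+\gamma,\qquad
\vec\Gamma=-\nabla(1-\Delta)^{-1}Q,\qquad \gamma=(1-\Delta)^{-1}Q.
\end{equation}
Namely, $Q$ obeys (\ref{E:1.1}) exactly when $|\vec\Gamma|^2+|\gamma|$
does. Sufficiency follows from Schwarz's inequality, and the whole
difficulty is in the necessity.

The original proof extends the method of \cite{MV1}. It estimates the
integral of $|\vec\Gamma|^2$ over a compact set by the capacity of the
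set, after factoring test functions through a power of the equilibrium
potential. This requires the Muckenhoupt property of such powers,
weighted bounds for the Riesz transforms and the maximal operator, and
the capacitary characterization of trace inequalities; the case $n=2$
needs separate estimates. Jaye, Maz'ya and Verbitsky \cite{JMV} later
found a more elementary approach to the form boundedness criterion of
\cite{MV1}. It starts from a positive solution of the Schr\"odinger
equation, whose construction rests on Caccioppoli, reverse H\"older and
John--Nirenberg inequalities.

Our proof uses none of these tools. After smoothing, one has to bound
the best constant $A$ in a trace inequality for a gradient field
$\vec b$, and $A$ is known in advance to be finite. We write $u\vec b$,
up to a lower order term, as the divergence of a matrix field $F$, and
integrate by parts. This gives $A\le E+A$, where $E$ is controlled by
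the form of $Q$. The useless coefficient $1$ can be improved for the
following reason. Equality would force both $u$ and $|F|$ to be extremal
in the trace inequality. Testing that inequality on
$(u^2+|F|^2)^{1/2}$ then shows that the commutator
$u\nabla F-F\nabla u$ vanishes. However, the same integration by parts
shows that this commutator is large. In quantitative form, the argument
yields
\[
A\le E+\sqrt{\frac n{n+1}}\;A,
\]
and hence $A\le 2(n+1)E$.

Several ingredients come from earlier work. The splitting of the form of
$\vec b\cdot\nabla$ into a divergence term and a commutator, and the
matrix notation for the Hodge decomposition, are found in \cite{MV3},
where they are combined with equilibrium potentials. Commutator
inequalities with a Schr\"odinger form on the right-hand side occur in
the study of accretivity; see \cite{MV4}. The pointwise estimate behind
Lemma~\ref{L:4.1} is the convexity inequality for gradients with its
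remainder retained, a close relative of the diamagnetic inequality
(\cite{LL}, Chapter~7). The localization and mollification in
Sec.~\ref{S:3} are standard (cf.\ \cite{MV2}, Sec.~3, and \cite{JMV},
Sec.~2). What appears to be new is the absorption argument of
Proposition~\ref{P:4.3}. No result of \cite{MV1}--\cite{MV4} or
\cite{JMV} is used in the proofs.

The paper is arranged as follows. Sec.~\ref{S:2} contains the notation,
Theorem~I, and a quantitative estimate, Theorem~II, from which it is
deduced. Two preparatory lemmas are given in Sec.~\ref{S:3}. The main
inequality for gradient fields is established in Sec.~\ref{S:4}, and
both theorems are proved in Sec.~\ref{S:5}.

\section{Main results}\label{S:2}

We write $\|\cdot\|$ for the norm of $L^2(\R^n)$, $n\ge1$, and
$B_\delta(x_0)$ for the open ball with center $x_0$ and radius $\delta$.
Integrals with no indicated domain are taken over $\R^n$. For a
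nonnegative function $m\in L^1_{\rm loc}(\R^n)$, let
\[
\kappa_\delta(m)=\sup_{x_0\in\R^n}\ \sup_{u}\
\frac{\int_{B_\delta(x_0)}m\,|u|^2\,dx}
{\|\nabla u\|^2_{L^2(B_\delta(x_0))}},
\]
where $u$ runs over the nonzero functions in $C_0^\infty(B_\delta(x_0))$.

For $\lambda\ge1$ and a function $u$ with values in a Euclidean space,
we set
\[
[u]_\lambda^2=\|\nabla u\|^2+\lambda^2\|u\|^2 .
\]
The form of a distribution $Q$ is measured by
\[
N_\lambda(Q)=\sup\big\{|\langle Q,uv\rangle| :\
u,v\in C_0^\infty(\R^n)\ \text{real},\ \ [u]_\lambda\le1,\
[v]_\lambda\le1\big\}.
\]
If $Q\in L^\infty(\R^n)$, then by density
$|\int Q\,uv\,dx|\le N_\lambda(Q)\,[u]_\lambda[v]_\lambda$ for all real
$u,v\in W^{1,2}(\R^n)$. The operator $(1-\Delta)^{-1}$ is understood as
a Fourier multiplier on tempered distributions.

The following is Theorem~I of \cite{MV2}, where it is stated for
$n\ge2$.

\begin{mainI}
For a real or complex distribution $Q\in\D'(\R^n)$, the following
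assertions are valid.

{\rm (i)} Let $Q=\dv\vec\Gamma+\gamma$ with
$\vec\Gamma\in L^2_{\rm loc}(\R^n)^n$, $\gamma\in L^1_{\rm loc}(\R^n)$,
and
\begin{equation}\label{E:2.1}
\lim_{\delta\to+0}\kappa_\delta\big(|\vec\Gamma|^2\big)=0,\qquad
\lim_{\delta\to+0}\kappa_\delta\big(|\gamma|\big)=0 .
\end{equation}
Then $Q$ is infinitesimally form bounded.

{\rm (ii)} Let $Q$ be infinitesimally form bounded. Then $Q$ is
tempered, and the distributions $\vec\Gamma$ and $\gamma$ given by
{\rm(\ref{E:1.2})} belong to $L^2_{\rm loc}(\R^n)^n$ and
$L^1_{\rm loc}(\R^n)$ respectively, and satisfy {\rm(\ref{E:2.1})}.
\end{mainI}

Statement (ii) will follow from the next estimate. The point is that the
coefficient of $\|\nabla u\|$ depends on $\lambda$ only through
$N_\lambda(Q)$.

\begin{mainII}
Let $Q\in\D'(\R^n)$, and let $N_\lambda(Q)<\infty$ for some
$\lambda\ge1$. Then $Q$ is tempered, $U=(1-\Delta)^{-1}Q$ lies in
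$W^{1,2}_{\rm loc}(\R^n)$, and
\begin{equation}\label{E:2.2}
\|u\,\nabla U\|+\|u\,U\|\le N_\lambda(Q)\,
\big(40(n+1)\,\|\nabla u\|+C(n,\lambda)\,\|u\|\big)
\end{equation}
for all real $u\in C_0^\infty(\R^n)$.
\end{mainII}

\begin{remark}
By Lemma~\ref{L:3.1} below, (\ref{E:2.1}) says that the measure
$(|\vec\Gamma|^2+|\gamma|)\,dx$ is infinitesimally form bounded. We thus
also obtain the equivalence (i)$\Leftrightarrow$(ii) in Theorem~II of
\cite{MV2}. The other conditions listed there restate this property of
a nonnegative measure in terms of capacities, dyadic sums and
potentials. We do not reprove those restatements, nor the results of
\cite{MV2} on Trudinger's subordination.
\end{remark}

\begin{remark}
With $\lambda=1$, Theorem~II gives the necessity part of the criterion
of \cite{MV1} for form boundedness on $W^{1,2}(\R^n)$.
\end{remark}

\section{Localization and averaging of quadratic forms}\label{S:3}

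Fix a real function $\zeta\in C_0^\infty(B_n(0))$ such that
$\sum_{k\in\Z^n}\zeta(x-k)^2\equiv1$.

\begin{lemma}\label{L:3.1}
A nonnegative function $m\in L^1_{\rm loc}(\R^n)$ is infinitesimally
form bounded if and only if $\kappa_\delta(m)\to0$ as $\delta\to+0$.
\end{lemma}

\begin{proof}
For $u\in C_0^\infty(B_\delta(x_0))$ we have Friedrichs' inequality
$\|u\|\le2\delta\|\nabla u\|$. Hence (\ref{E:1.1}) for $m$ gives
$\kappa_\delta(m)\le\epsilon+4\delta^2C(\epsilon)$, and so
$\kappa_\delta(m)\to0$.

For the converse, put $\eta_k(x)=\zeta(nx/\delta-k)$. Each $\eta_k$ is
supported in a ball of radius $\delta$, while $\sum\eta_k^2=1$ and
$\sum\eta_k\nabla\eta_k=0$. Therefore, for $u\in C_0^\infty(\R^n)$,
\[
\int m\,|u|^2\,dx\le\kappa_\delta(m)\sum_k\|\nabla(\eta_ku)\|^2
\le\kappa_\delta(m)\big(\|\nabla u\|^2+C(n)\,\delta^{-2}\|u\|^2\big).
\]
It remains to choose $\delta$ with $\kappa_\delta(m)\le\epsilon$.
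\end{proof}

\begin{lemma}\label{L:3.2}
Let $Q\in\D'(\R^n)$ and $N_\lambda(Q)<\infty$.

{\rm (i)} $Q$ is tempered, and
$\|\phi\star Q\|_{L^\infty}\le C(\phi,\lambda)\,N_\lambda(Q)$ for every
real $\phi\in C_0^\infty(\R^n)$.

{\rm (ii)} If $K\in C_0^\infty(\R^n)$, or if $K\in L^1(\R^n)$ and
$Q\in L^\infty(\R^n)$, then
\[
N_\lambda(K\star Q)\le\|K\|_{L^1}\,N_\lambda(Q).
\]
\end{lemma}

\begin{proof}
Let $\zeta_k=\zeta(\cdot-k)$. Writing a real test function as
$\psi=\sum_k\zeta_k\cdot(\zeta_k\psi)$, we get
\[
|\langle Q,\psi\rangle|\le N_\lambda(Q)\,[\zeta]_\lambda
\sum_k[\zeta_k\psi]_\lambda .
\]
The sum is a continuous seminorm on the Schwartz class, so $Q$ is
tempered. Since $N_\lambda$ is translation invariant, we may apply the
same estimate to all translates of $Q$, with $\psi(x)=\phi(-x)$. This
proves (i). Statement (ii) follows from the identity
\[
\langle K\star Q,uv\rangle
=\int K(y)\,\langle Q,\,u(\cdot+y)\,v(\cdot+y)\rangle\,dy. \qedhere
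\]
\end{proof}

\section{A trace inequality for gradient fields}\label{S:4}

In this section $\lambda\ge1$ is fixed, and all functions are real. We
will use Lagrange's identity
\[
|\xi|^2|\eta|^2=(\xi\cdot\eta)^2+\sum_{j<k}(\xi_j\eta_k-\xi_k\eta_j)^2 .
\]
The first lemma says that two functions which are both nearly extremal
in a trace inequality have a small commutator.

\begin{lemma}\label{L:4.1}
Let $\vec b\in L^\infty(\R^n)^n$ satisfy
$\|\rho\,\vec b\|\le A\,[\rho]_\lambda$ for all scalar
$\rho\in W^{1,2}(\R^n)$. Let $u$ and $F$ be Schwartz functions with
values in $\R$ and in a finite-dimensional Euclidean space
respectively, such that $[u]_\lambda\le1$ and $[F]_\lambda\le1$. Set
\begin{equation}\label{E:4.1}
w=\Big(\sum_{k=1}^n|u\,\partial_kF-F\,\partial_ku|^2\Big)^{1/2}.
\end{equation}
Then
\begin{equation}\label{E:4.2}
\Big(\int|\vec b|\,w\,dx\Big)^2\le
2\,\Big(2A^2-\|u\,\vec b\|^2-\big\|\,|F|\,\vec b\,\big\|^2\Big).
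\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi=(u,F)$ and $\rho=|\Phi|$. The function $\rho$ is Lipschitz,
and $|\nabla\rho|\le|\nabla\Phi|$ a.e. Thus $\rho\in W^{1,2}(\R^n)$ and
$[\rho]_\lambda^2\le[\Phi]_\lambda^2\le2$. Apply Lagrange's identity to
the vectors $\Phi$ and $\partial_k\Phi$, keep only those terms of the
last sum which involve the first coordinate, and sum over $k$. Since
$\Phi\cdot\partial_k\Phi=\rho\,\partial_k\rho$, this gives
\[
w^2\le\rho^2\,\big(|\nabla\Phi|^2-|\nabla\rho|^2\big)\qquad\text{a.e.}
\]
The integral of $|\nabla\Phi|^2-|\nabla\rho|^2$ equals
$[\Phi]_\lambda^2-[\rho]_\lambda^2$, because $\|\Phi\|=\|\rho\|$. By
Schwarz's inequality and two applications of the hypothesis,
\[
\Big(\int|\vec b|\,w\,dx\Big)^2
\le\|\rho\,\vec b\|^2\,\big(2-[\rho]_\lambda^2\big)
\le2A^2\big(2-[\rho]_\lambda^2\big)
\le2\,\big(2A^2-\|\rho\,\vec b\|^2\big).
\]
As $\rho^2=u^2+|F|^2$, this is (\ref{E:4.2}).
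\end{proof}

We next put the Hodge decomposition in a convenient form. Let $\E$ be
the space of real $n\times n$ matrices $F=vI+\omega$, where $v\in\R$ and
$\omega$ is skew-symmetric, with the Euclidean norm
\[
|F|^2=v^2+\sum_{j<k}\omega_{jk}^2 .
\]
For a matrix field $F$, let $\Dv F=\sum_k(\partial_kF)\,e_k$ be its row
divergence; here $e_1,\ldots,e_n$ is the standard basis of $\R^n$.

\begin{lemma}\label{L:4.2}
{\rm (i)} $|F\xi|\le|F|\,|\xi|$ for all $F\in\E$ and $\xi\in\R^n$.

{\rm (ii)} For every $\vec f\in C_0^\infty(\R^n)^n$ there are Schwartz
functions $\vec h:\R^n\to\R^n$ and $F:\R^n\to\E$ such that
\[
\vec f=\lambda^2\vec h-\Dv F,\qquad
\lambda^2[\vec h]_\lambda^2+[F]_\lambda^2=\|\vec f\|^2 .
\]
\end{lemma}

\begin{proof}
By Schwarz's inequality and Lagrange's identity, for all $\eta\in\R^n$,
\[
\eta\cdot\omega\xi=\sum_{j<k}\omega_{jk}(\eta_j\xi_k-\eta_k\xi_j)
\le|\omega|\,|\xi|\,|\eta| .
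\]
Hence $|\omega\xi|\le|\omega|\,|\xi|$. Since $\omega\xi$ is orthogonal
to $\xi$, we have $|F\xi|^2=v^2|\xi|^2+|\omega\xi|^2$, and (i) follows.

To prove (ii), set
\[
\vec h=(\lambda^2-\Delta)^{-1}\vec f,\qquad v=\dv\vec h,\qquad
\omega_{jk}=\partial_kh_j-\partial_jh_k,
\]
and $F=vI+\omega$. Then $\Dv F=\Delta\vec h$, which gives the first
equation. Let $\hat h$ be the unitary Fourier transform of $\vec h$.
Lagrange's identity, applied to the real and imaginary parts of
$\hat h(\xi)$, shows that $|\hat F(\xi)|^2=|\xi|^2|\hat h(\xi)|^2$. By
Plancherel's theorem,
\[
\lambda^2[\vec h]_\lambda^2+[F]_\lambda^2
=\int(\lambda^2+|\xi|^2)^2\,|\hat h(\xi)|^2\,d\xi=\|\vec f\|^2 .
\qedhere
\]
\end{proof}

We can now prove the main inequality.

\begin{proposition}\label{P:4.3}
Let $V\in C^\infty(\R^n)$ have bounded derivatives of orders one and
two, and let
\[
E=N_\lambda(\Delta V)+\lambda\sum_{j=1}^nN_\lambda(\partial_jV).
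\]
Then $\|u\,\nabla V\|\le2(n+1)\,E\,[u]_\lambda$ for all
$u\in W^{1,2}(\R^n)$.
\end{proposition}

\begin{proof}
Put $\vec b=\nabla V$, and let $A$ be the supremum of $\|u\,\vec b\|$
over $u\in C_0^\infty(\R^n)$ with $[u]_\lambda=1$. Since $\vec b$ is
bounded, $A$ is finite, and by density the hypothesis of
Lemma~\ref{L:4.1} holds. Fix such a function $u$, and let
$t=\|u\,\vec b\|$ and $s=t-E$. We claim that
\begin{equation}\label{E:4.3}
s\le\theta A,\qquad \theta=\sqrt{\frac n{n+1}} .
\end{equation}

We may assume that $s>0$. Apply Lemma~\ref{L:4.2} to the field
$\vec f=u\,\vec b/t$, which has norm $1$. We obtain $\vec h$ and
$F=vI+\omega$ with
\[
\lambda[\vec h]_\lambda\le1,\qquad [v]_\lambda\le[F]_\lambda\le1 .
\]
Consider the two integrals
\[
X=-\int u\,\vec b\cdot\Dv F\,dx,\qquad
Y=\int\vec b\cdot(F\,\nabla u)\,dx .
\]
Since $t=\int u\,\vec b\cdot\vec f\,dx$, we have
\[
|t-X|=\lambda^2\,\Big|\sum_j\int b_j\,u\,h_j\,dx\Big|
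\le\lambda\sum_jN_\lambda(b_j).
\]
Next, we integrate by parts. The Hessian of $V$ is symmetric, so the
skew-symmetric part of $F$ drops out:
\[
Y-X=\int\vec b\cdot\Dv(uF)\,dx
=-\sum_{j,k}\int u\,F_{jk}\,\partial_j\partial_kV\,dx
=-\int uv\,\Delta V\,dx .
\]
Thus $|Y-X|\le N_\lambda(\Delta V)$, and we conclude that
\[
X\ge s,\qquad Y\ge s .
\]

These lower bounds are used in two ways. First, by
Lemma~\ref{L:4.2}\,(i) and $\|\nabla u\|\le1$,
\begin{equation}\label{E:4.4}
s\le Y\le\big\|\,|F|\,\vec b\,\big\|,\qquad\text{and also}\qquad
s\le t=\|u\,\vec b\| .
\end{equation}
Second, each matrix $F\,\partial_ku-u\,\partial_kF$ belongs to $\E$, so
the same lemma gives
\begin{equation}\label{E:4.5}
2s\le X+Y=\int\vec b\cdot\sum_{k=1}^n
(F\,\partial_ku-u\,\partial_kF)\,e_k\,dx
\le\sqrt n\int|\vec b|\,w\,dx,
\end{equation}
with $w$ defined by (\ref{E:4.1}). Inserting (\ref{E:4.4}) and
(\ref{E:4.5}) into (\ref{E:4.2}), we find
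\[
4s^2\le2n\,(2A^2-2s^2),
\]
which is (\ref{E:4.3}).

Taking the supremum over $u$ in (\ref{E:4.3}), we get $A\le E+\theta A$.
Since $A$ is finite and $1-\theta\ge\frac12(1-\theta^2)=\frac1{2(n+1)}$,
it follows that $A\le2(n+1)E$.
\end{proof}

\section{The infinitesimal form boundedness criterion}\label{S:5}

Let $G=\int_0^\infty e^{-t}p_t\,dt$ be the kernel of $(1-\Delta)^{-1}$,
where $p_t$ is the heat kernel. Then $\|G\|_{L^1}=1$. Moreover,
$\nabla G\in L^1(\R^n)^n$, since $\|\nabla p_t\|_{L^1}=c(n)\,t^{-1/2}$.
Nothing else about $G$ will be needed.

\begin{proof}[Proof of Theorem II]
The real and imaginary parts of $Q$ have $N_\lambda$-norms at most
$N_\lambda(Q)$. It is therefore enough to treat real $Q$, and to obtain
(\ref{E:2.2}) with $20(n+1)$ in place of $40(n+1)$. We write
$N=N_\lambda(Q)$, and denote by $C$ constants that depend only on $n$
and $\lambda$.

Mollifiers converge in $L^1$. Hence we can fix a nonnegative function
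$\phi\in C_0^\infty(B_1(0))$ with integral $1$, depending only on $n$
and $\lambda$, such that
\begin{equation}\label{E:5.1}
\sum_{j=1}^n\|\partial_jG-\phi\star\partial_jG\|_{L^1}\le\frac1\lambda .
\end{equation}

Suppose first that $Q$ is smooth and bounded together with all its
derivatives. Then so is $U=G\star Q$. We split it as
\[
U=V+\phi\star U .
\]
The second term equals $G\star(\phi\star Q)$, and so by
Lemma~\ref{L:3.2}\,(i),
\begin{equation}\label{E:5.2}
\|\phi\star U\|_{L^\infty}+\|\nabla(\phi\star U)\|_{L^\infty}\le CN .
\end{equation}
For the first term we have
\[
\Delta V=\Delta U-\phi\star\Delta U,\qquad \Delta U=G\star Q-Q,
\]
and $\partial_jV=(\partial_jG-\phi\star\partial_jG)\star Q$. By
Lemma~\ref{L:3.2}\,(ii) and (\ref{E:5.1}),
\[
N_\lambda(\Delta V)\le4N,\qquad
\lambda\sum_jN_\lambda(\partial_jV)\le N .
\]
Proposition~\ref{P:4.3} now gives
$\|u\,\nabla V\|\le10(n+1)\,N\,[u]_\lambda$. Together with
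(\ref{E:5.2}), this yields
\begin{equation}\label{E:5.3}
\|u\,\nabla U\|\le N\,\big(10(n+1)\,\|\nabla u\|+C\,\|u\|\big).
\end{equation}

To estimate $U$ itself, note that
\[
V(x)=\int\phi(y)\int_0^1y\cdot\nabla U(x-sy)\,ds\,dy .
\]
By Minkowski's inequality,
$\|uV\|\le\sup_z\|u(\cdot+z)\,\nabla U\|$. The right-hand side of
(\ref{E:5.3}) does not change when $u$ is translated, and so it bounds
$\|uV\|$ as well. Using (\ref{E:5.2}) once more, we arrive at
\begin{equation}\label{E:5.4}
\|u\,\nabla U\|+\|u\,U\|\le N\,\big(20(n+1)\,\|\nabla u\|+C\,\|u\|\big).
\end{equation}

Now let $Q$ be any real distribution with $N<\infty$, and let
$\phi_r(x)=r^{-n}\phi(x/r)$. By Lemma~\ref{L:3.2}, $Q$ is tempered, all
derivatives of $\phi_r\star Q$ (including that of order zero) are
bounded, and $N_\lambda(\phi_r\star Q)\le N$. Hence (\ref{E:5.4}) holds,
uniformly in $r$, for $(1-\Delta)^{-1}(\phi_r\star Q)=\phi_r\star U$.
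Taking $u=1$ on a given ball $B$, we see that the functions
$\phi_r\star U$ are bounded in $W^{1,2}(B)$. As $r\to+0$ they converge
to $U$ in $\D'(\R^n)$, and therefore $U\in W^{1,2}_{\rm loc}(\R^n)$. But
then $\phi_r\star U\to U$ in $W^{1,2}_{\rm loc}(\R^n)$, and
(\ref{E:5.4}) passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem I]
(i) By Lemma~\ref{L:3.1}, both $|\vec\Gamma|^2$ and $|\gamma|$ are
infinitesimally form bounded. For every $\epsilon>0$ and
$u\in C_0^\infty(\R^n)$,
\begin{align*}
|\langle Q,|u|^2\rangle|
&\le2\,\|u\,\vec\Gamma\|\,\|\nabla u\|+\int|\gamma|\,|u|^2\,dx\\
&\le\frac\epsilon2\,\|\nabla u\|^2
+\int\Big(\frac2\epsilon\,|\vec\Gamma|^2+|\gamma|\Big)|u|^2\,dx .
\end{align*}
The last integral is at most
$\frac\epsilon2\|\nabla u\|^2+C(\epsilon)\|u\|^2$, which proves
(\ref{E:1.1}).

(ii) Given $\epsilon>0$, choose $\lambda\ge1$ with
$\lambda^2\ge C(\epsilon)/\epsilon$. Then
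$|\langle Q,u^2\rangle|\le\epsilon\,[u]_\lambda^2$ for real test
functions $u$. The identity $4uv=(u+v)^2-(u-v)^2$ and the parallelogram
law give $N_\lambda(Q)\le\epsilon$. By Theorem~II, $Q$ is tempered, and
$U=(1-\Delta)^{-1}Q$ belongs to $W^{1,2}_{\rm loc}(\R^n)$. With
$\vec\Gamma=-\nabla U$ and $\gamma=U$, we have
$Q=\dv\vec\Gamma+\gamma$, and
\[
\int\big(|\vec\Gamma|^2+|\gamma|^2\big)|u|^2\,dx
\le2\epsilon^2\,\big(40^2(n+1)^2\,\|\nabla u\|^2
+C(n,\lambda)^2\,\|u\|^2\big).
\]
This holds for real $u\in C_0^\infty(\R^n)$, and hence for complex $u$,
by adding the inequalities for the real and imaginary parts. Since
$\epsilon$ is arbitrary and $|\gamma|\le1+|\gamma|^2$, both
$|\vec\Gamma|^2$ and $|\gamma|$ are infinitesimally form bounded. Now
(\ref{E:2.1}) follows from Lemma~\ref{L:3.1}.
\end{proof}

\end{document}
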